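\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\bR{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\sF{{\cal F}}
\def\1{{\bf 1}}
\def\wh{\widehat}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Stability of Dirichlet heat kernels for non-local operators under arbitrary space-time killing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a two-sided stable-like heat kernel estimate determines all the Dirichlet and Feynman-Kac heat kernels of a Markov process up to a power. Let two processes satisfy the same such estimate on a doubling metric measure space. Kill both outside an arbitrary open subset of space-time, by an arbitrary nonnegative time-dependent potential, and by a bounded nonnegative function of the jumps. Then the two ratios of killed to free heat kernel are bounded by powers of each other. The exponent depends only on the structural constants. The processes need not be symmetric or time-homogeneous, and no Kato condition, boundary regularity or regularity of the coefficients is assumed. The analogous statement for Gaussian estimates is false.
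\end{abstract}

\section{Introduction}\label{s:1}

Two-sided heat kernel estimates in the whole space are now known for a large family of non-local operators. The family includes symmetric operators with measurable coefficients \cite{CK, CKW}, operators with drifts \cite{BJ}, and non-symmetric time-dependent operators \cite{CZ}. Estimates for killed processes have required much more structure. Chen, Kim and Song \cite{CKS} showed that sharp Dirichlet heat kernel estimates persist under non-local Feynman-Kac perturbations in a Kato class; see \cite{KKK} for later stability results. In fat open sets, the Dirichlet heat kernel is comparable to the free kernel times two survival probabilities. This is due to Bogdan, Grzywny and Ryznar \cite{BGR} for the fractional Laplacian. It was extended to non-symmetric processes and critical killing potentials in \cite{CKSV, CS}. In these works the killing does not depend on time and is at most of critical size.

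This paper determines what the free estimate alone says about the killed kernel. Suppose that $p^1$ and $p^2$ obey the same stable-like estimate, and let $p^1_M$ and $p^2_M$ be the kernels obtained by killing with the same functional $M$. We show that
$$
\log \frac{p^1}{p^1_M}\ \asymp\ \log \frac{p^2}{p^2_M}
$$
at every pair of space-time points, uniformly in the domain and the potential. Thus on $\bR^d$ every upper or lower bound for a killed isotropic stable process yields a bound for every process in the class. In the terms of \cite{CKS}, the jump kernel may be changed by a bounded factor that satisfies no Kato condition.

The closest earlier results concern hitting rather than survival. Littman, Stampacchia and Weinberger \cite{LSW} proved that uniformly elliptic operators in divergence form have the same regular boundary points. Benjamini, Pemantle and Peres \cite{BPP} expressed hitting probabilities of Markov chains through the Green function, up to a factor of $2$. Their argument compares $1-p^1_M/p^1$ with $1-p^2_M/p^2$, and we use it below. It gives no information when survival is unlikely, as it is near a boundary, at large times, or under a strong potential. For symmetric elliptic non-local equations, Kim, Lee and Weidner \cite{KLW} recently obtained upper bounds on the boundary decay in terms of capacities. For parabolic operators with Gaussian bounds, even the regularity of a boundary point depends on the operator; see \cite{JKL} and Remark \ref{r:gauss}.

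\subsection{Setup and main result}

Let $(E,d)$ be a locally compact separable metric space with a Radon measure $m$, and let $\Phi$ be an increasing homeomorphism of $[0,\infty)$. Put
$$
\rho(x,y):=\Phi(d(x,y)),\qquad B(x,r):=\{y:\rho(x,y)\le r\},\qquad V(x,r):=m(B(x,r)).
$$
We fix a constant $C_0\ge 2$ and assume that for all $x\in E$ and $r>0$,
\begin{equation}\label{e:vd}
\Phi(2r)\le C_0\Phi(r),\qquad 0<V(x,2r)\le C_0V(x,r)<\infty .
\end{equation}
In particular,
\begin{equation}\label{e:tri}
\rho(x,z)\le C_0\big(\rho(x,y)\vee\rho(y,z)\big).
\end{equation}
Define
$$
g(t,x,y):=\frac{t}{(t+\rho(x,y))\,V(x,t+\rho(x,y))}.
$$
If $E=\bR^d$ and $\Phi(r)=r^\alpha$, then $g(t,x,y)$ is comparable to $t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$.

\begin{defn}\rm
Let $T_0\in(0,\infty]$. A Markov process $(X_t,\P_{s,x})$ on $E$, with time interval $[0,T_0)$ and c\`adl\`ag paths, is called {\it stable-like} if it has a measurable transition density $p$ that satisfies the Chapman-Kolmogorov equation everywhere and
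\begin{equation}\label{e:hke}
C_0^{-1}g(t-s,x,y)\le p(s,x;t,y)\le C_0\,g(t-s,x,y),\qquad 0\le s<t<T_0,\ x,y\in E.
\end{equation}
\end{defn}

The killing is described by three objects:
\begin{description}
\item{(i)} an open set $\Omega\subset[0,T_0)\times E$;
\item{(ii)} a Borel function $W:[0,T_0)\times E\to[0,\infty]$;
\item{(iii)} a Borel function $F:[0,T_0)\times E\times E\to[0,C_0]$ with $F(t,x,x)=0$.
\end{description}
Let $\Gamma_{s,t}$ be the closure of $\{(r,X_r):s\le r<t\}$, which is a compact set, and put
$$
M_{s,t}:=\1_{\{\Gamma_{s,t}\subset\Omega\}}\exp\Big(-\int_s^tW(r,X_r)dr-\sum_{s<r\le t}F(r,X_{r-},X_r)\Big).
$$
Since $p(u,X_u;t,y)$, $s\le u<t$, is a martingale, the limit
\begin{equation}\label{e:pM}
p_M(s,x;t,y):=\lim_{u\uparrow t}\E_{s,x}\big[M_{s,u}\,p(u,X_u;t,y)\big]
\end{equation}
exists and is decreasing. It is a density of the Feynman-Kac operator $f\mapsto\E_{s,x}[M_{s,t-}f(X_t)]$. When $W=F=0$, it is the Dirichlet heat kernel of $\Omega$.

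\begin{thm}\label{t:main}
There exists $K=K(C_0)\ge1$ with the following property. Let $p^1$ and $p^2$ be the transition densities of two stable-like processes. Then for every $(\Omega,W,F)$, all $0\le s<t<T_0$ and all $x,y\in E$,
$$
\left(\frac{p^2_M(s,x;t,y)}{p^2(s,x;t,y)}\right)^{K}\le\frac{p^1_M(s,x;t,y)}{p^1(s,x;t,y)}\le\left(\frac{p^2_M(s,x;t,y)}{p^2(s,x;t,y)}\right)^{1/K}.
$$
\end{thm}

The power cannot be replaced by a multiplicative constant (Remark \ref{r:power}). We do not treat creation of mass or unbounded $F$, and we make no attempt to find the best $K$.

\subsection{Approach}

We discretize time and argue by induction on the number of steps. Write $\psi^i=\log(p^i/p^i_M)$, and let $\Q$ be the bridge of the second process conditioned to survive.

The number $\psi^2$ is the $\Q$-expectation of a nonnegative additive functional, the entropy production. We cut the path each time a slightly larger functional has grown by a small amount $\beta$. This gives about $\psi^2/\beta$ pieces, on each of which the conditioning is weak. A maximal inequality (Lemma \ref{l:max}) bounds $\psi^1$ by the cost, for the first process, of joining the endpoints of all the pieces.

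To join the endpoints of a piece by one jump, the first process has to survive for a fixed fraction of its duration, forward from one end and backward from the other. The difficulty is that weak conditioning does not imply weak killing. The survival probability of the second process may stay constant right up to a wall in space-time. We show that if killing is felt at time $\ell$, then a path that is still within distance $\ell$ is cut soon afterwards, except with probability $O(\beta^2)$. The remaining paths have already jumped away, and the first process can imitate such jumps. In this way all pieces but a fraction $O(\beta^{3/2})$ have bounded cost. The induction hypothesis handles the exceptional ones, and we arrive at
$$
\psi^1\le\big(C_\beta+CK\beta^{1/2}\log(1/\beta)\big)\psi^2 .
$$
For small $\beta$ this closes the induction.

Section \ref{s:2} collects the inequalities that do not involve $\Q$. Theorem \ref{t:main} is proved in Section \ref{s:3}, and Section \ref{s:4} contains applications and counterexamples. The letters $c$ and $C$ denote positive constants that depend only on $C_0$ and may change at each occurrence; $c_\beta$ and $C_\beta$ may also depend on $\beta$. In discrete time we use the same symbol for a probability measure and its expectation.

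\section{3P inequality and hitting estimates}\label{s:2}

Part (d) of the first lemma is a form of the 3P inequality of \cite{BJ}.

\begin{lemma}\label{l:g}
Let $R\ge1$.
\begin{description}
\item{\rm(a)} $g(t,x,y)\le Cg(t,y,x)$, $\ c\le\int_{B(x,t)}g(t,x,\cdot)dm\le\int_E g(t,x,\cdot)dm\le C$, and $\int_{B(x,r)^c}g(t,x,\cdot)dm\le Ct/r$.
\item{\rm(b)} If $R^{-1}\le t'/t\le R$ and $\rho(x,x')\vee\rho(y,y')\le Rt$, then $g(t',x',y')/g(t,x,y)$ lies between $cR^{-C}$ and $CR^C$.
\item{\rm(c)} If $t\ge1$ and $\rho(x,x')\vee\rho(y,y')\le Rt$, then $g(t,x,y)\le CR^C\,t\,g(1,x',y')$.
\item{\rm(d)} $\displaystyle\frac{g(s,x,y)\,g(t,y,z)}{g(s+t,x,z)}\le C\Big(g(s,x,y)+\frac{s}{s+t}\,g(t,y,z)\Big)$.
\end{description}
\end{lemma}

\pf Write $g=t/\Psi$, where $\Psi(t,x,y)=DV(x,D)$ and $D=t+\rho(x,y)$. By \eqref{e:vd} and \eqref{e:tri}, $V(x',Rr)\le CR^CV(x,r)$ whenever $\rho(x,x')\le Rr$. This gives (b) and the first claim of (a). The integral bounds follow by summing over dyadic annuli. Part (c) follows from (b) because $\Psi$ increases in $t$. For (d), use $\Psi(s+t,x,z)\le C(\Psi(s,x,y)+\Psi(t,y,z))$. \qed

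From here until the proof of Theorem \ref{t:main}, time takes values in $\{0,\dots,n_0\}$. A {\it point} is a pair $a=(t_a,x_a)$ with $x_a\in E$. We write $\rho(a,b)=\rho(x_a,x_b)$ and $g(a,b)=g(t_b-t_a,x_a,x_b)$. The symbol $\int_k\cdots db$ means integration with respect to $m$ over the points with $t_b=k$.

We are given measurable kernels $G^1(a,b)$ and $G^2(a,b)$, $t_a<t_b$, that satisfy the Chapman-Kolmogorov equation and $C_0^{-1}g\le G^i\le C_0g$. Paths are sequences of points $X_k$ with time coordinate $k$, and $(\sF_k)$ is their filtration. We use two kinds of Markov chains started at $a$.
\begin{itemize}
\item The {\it bridge} $\P^i_{a,z}$ has transition density $G^i(b,b')G^i(b',z)/G^i(b,z)$ and ends at $z$.
\item The {\it free chain} $\P^i_{a,*}$ has transition density $G^i(b,b')u(b')/u(b)$. Here $u(b)=\int_{n_0}G^i(b,b')db'$ for $t_b<n_0$, and $u=1$ at time $n_0$. This density is comparable to $g$.
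\end{itemize}
For either chain, the conditional law of the past given $X_k=b$ is $\P^i_{a,b}$.

An {\it edge} is a pair $(a,b)$ with $t_b=t_a+1$. Let $\kappa$ be a measurable function on edges with values in $[\kappa_0,1]$, where $\kappa_0:=e^{-C_0-1}$. Put $M_{s,t}:=\prod_{s<k\le t}\kappa(X_{k-1},X_k)$ and
$$
\phi^i(a,b):=\P^i_{a,b}[M_{t_a,t_b}],\qquad \psi^i:=-\log\phi^i,\qquad S^i_\diamond(a,r):=\P^i_{a,\diamond}[M_{t_a,r}],
$$
where $\diamond$ is a point or $*$, and $\phi^i(a,a)=1$. Given the path, we declare its edges {\it fatal} independently, with probabilities $1-\kappa$. Then $\phi^i$ and $S^i_\diamond$ are probabilities of meeting no fatal edge.

By Lemma \ref{l:g}(a), this setting is invariant under time reversal, up to the value of $C_0$. Every statement therefore has a reversed version, and we mark the reversed objects with a hat. For example, $\wh S^i_*(b,r)$ is comparable to $\int_rG^i(a,b)\phi^i(a,b)da$ for $r<t_b$.

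The next lemma is the second moment argument of \cite{BPP}.

\begin{lemma}\label{l:bpp}
For every measurable $\kappa$ with values in $[0,1]$, we have $1-\phi^1\le C(1-\phi^2)$ and $1-\phi^2\le C(1-\phi^1)$.
\end{lemma}

\pf Fix $a,b$ and put $\pi=1-\phi^1(a,b)$. Let $I_k$ be the indicator that $(X_{k-1},X_k)$ is fatal, and put $Z_k=\phi^1(a,X_{k-1})I_k$ and $Z=\sum_kZ_k$. Then $\P^1_{a,b}[Z_k]$ is the probability that the first fatal edge ends at time $k$. Hence $\P^1_{a,b}[Z]=\pi$.

Given $X_{k-1}$, the sum $\sum_{j<k}Z_j$ is independent of $Z_k$, and by the same identity it has mean $1-\phi^1(a,X_{k-1})$. Since $Z_k\le\phi^1(a,X_{k-1})$, we get $\P^1_{a,b}[Z^2]\le2\pi$.

Each term of these two moments involves at most four positions of the path, and their joint densities under the two bridges are comparable. So $\P^2_{a,b}[Z]\ge c\pi$ and $\P^2_{a,b}[Z^2]\le C\pi$. The Cauchy-Schwarz inequality gives $1-\phi^2(a,b)\ge\P^2_{a,b}(Z>0)\ge c\pi$. The other inequality follows by symmetry. \qed

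\begin{lemma}\label{l:max}
Let $s=t_\xi<t_z$, and for $s<k\le t_z$ put
$$
Z_k:=\frac{\phi^1(\xi,X_{k-1})^2\,\phi^1(X_k,z)}{\phi^1(\xi,z)}.
$$
Then $\P^2_{\xi,z}(\max_kZ_k\ge u)\le C/u$ for all $u>0$.
\end{lemma}

\pf For $j\ge0$, let $H_j$ be the set of edges $(a,b)$ with
$$
e^{-j-1}<\phi^1(\xi,a)\le e^{-j}\quad\text{and}\quad\phi^1(b,z)\ge ue^{2j}\phi^1(\xi,z).
$$
Let ${\cal H}_j$ be the event that the path uses an edge of $H_j$. On this event, let $\sigma$ and $\sigma'$ be the end times of the first and the last such edge. The event $\{\sigma'=k\}$ depends only on $X_{k-1},X_k,\dots$. Therefore
$$
\P^1_{\xi,z}[M_{s,\sigma};{\cal H}_j]\ge\P^1_{\xi,z}[M_{s,\sigma'};{\cal H}_j]\ge\kappa_0e^{-j-1}\,\P^1_{\xi,z}({\cal H}_j).
$$
By the strong Markov property, $\phi^1(\xi,z)\ge\P^1_{\xi,z}[M_{s,\sigma}\phi^1(X_\sigma,z);{\cal H}_j]$. Hence $\P^1_{\xi,z}({\cal H}_j)\le Ce^{-j}/u$. Lemma \ref{l:bpp}, with $1-\1_{H_j}$ in place of $\kappa$, gives the same bound under $\P^2_{\xi,z}$. Now sum over $j$. \qed

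The last two lemmas concern one kernel, so we omit the index $i$.

\begin{lemma}\label{l:conv}
Let $s=t_\xi<t_\eta\le t_z$, $n=t_\eta-s$, $s\le r\le s+3n/4$ and $R\ge1$.
\begin{description}
\item{\rm(a)} $S_\eta(\xi,r)\ge c\,S_*(\xi,r)^C$.
\item{\rm(b)} If $\rho(\xi,z)\le R(t_z-s)$, then $S_*(\xi,r)\ge cR^{-C}S_z(\xi,r)$.
\item{\rm(c)} If $\rho(\eta,z)\le R(t_z-s)$, then $S_\eta(\xi,r)\ge c\,(S_z(\xi,r)/R)^C$.
\end{description}
\end{lemma}

\pf On $\sF_r$, the density of $\P_{\xi,\eta}$ with respect to $\P_{\xi,*}$ is comparable to $g(X_r,\eta)/g(\xi,\eta)$. The same holds with $z$ in place of $\eta$. So (b) follows from Lemma \ref{l:g}(b).

For (a), put $v=S_*(\xi,r)$. By Lemma \ref{l:g}(a), the paths with $\rho(\xi,X_r)\le Cn/v$ contribute at least $v/2$ to $S_*(\xi,r)$. On these paths the density is at least $cv^C$.

For (c), put $v=S_z(\xi,r)$. Lemma \ref{l:g}(d) gives $v\le C\big(S_*(\xi,r)+n/(t_z-s)\big)$. If $S_*(\xi,r)\ge cv$, we use (a). Otherwise $n\ge cv(t_z-s)$. Then Lemma \ref{l:g}(b) shows that $g(b,\eta)/g(b,z)$ lies between $c(v/R)^C$ and $C(R/v)^C$ for all $b$ with $s\le t_b\le r$, and (c) follows. \qed

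We next join a forward and a backward path by one jump, as is done in the lower bounds of \cite{BGR, CKSV}.

\begin{lemma}\label{l:glue}
Let $s=t_\xi$ and $n=t_\eta-s>0$. If $s\le r_2$ and $r_2+n/20\le r_1\le s+3n/4$, then
$$
\phi(\xi,\eta)\ge c\,\big(S_\eta(\xi,r_1)\,\wh S_*(\eta,r_2)\big)^C .
$$
\end{lemma}

\pf Put $v=\wh S_*(\eta,r_2)$. By Lemma \ref{l:g}(a), we can choose $R=C/v$ so that
$$
\int_k\1_{\{\rho(b,\eta)\le Rn\}}G(b,\eta)\phi(b,\eta)db\ge cv\qquad\text{for }r_2<k\le r_1 .
$$
Let
$$
\omega(a,b):=\frac{G(a,\eta)}{n\,G(a,b)}\1_{\{\rho(b,\eta)\le Rn\}},\qquad Z:=\sum_{r_2<k\le r_1}\omega(X_{k-1},X_k).
$$
By Lemma \ref{l:g}(c), each term of $Z$ is at most $CR^C$. Under $\P_{\xi,\eta}$, the conditional mean of the $k$-th term given $\sF_{k-1}$ is at most $n^{-1}\int_kG(b,\eta)db\le C/n$. Hence $\P_{\xi,\eta}[Z^2]\le CR^C$. On the other hand,
$$
\P_{\xi,\eta}[M_{s,t_\eta}Z]\ge\frac{\kappa_0}{n}\sum_{r_2<k\le r_1}S_\eta(\xi,k-1)\,cv\ \ge\ c\,S_\eta(\xi,r_1)\,v .
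$$
The Cauchy-Schwarz inequality completes the proof. \qed

\section{Heat kernel estimates}\label{s:3}

Theorem \ref{t:main} will be deduced from its discrete version.

\begin{thm}\label{t:disc}
There exist $\theta>0$ and $K\ge1$, depending only on $C_0$, such that $\psi^1\le K\psi^2$ whenever
\begin{equation}\label{e:theta}
\sup_a\int_{t_a+1}g(a,b)(1-\kappa(a,b))db\le\theta,\qquad\sup_b\int_{t_b-1}g(a,b)(1-\kappa(a,b))da\le\theta .
\end{equation}
\end{thm}

The proof uses a parameter $\beta\in(0,1)$. We always assume that $\beta$ is small in terms of $C_0$, and that \eqref{e:theta} holds with $\theta$ small in terms of $C_0$ and $\beta$.

Fix points $o$ and $z$ with $t_o<t_z=:N$. Write
$$
\P_a:=\P^2_{a,z},\qquad h(a):=\phi^2(a,z),\qquad \psi:=\psi^2(o,z).
$$
Let $\Q_a$ be the probability measure with density $M_{t_a,N}/h(a)$ with respect to $\P_a$, and let $\Q=\Q_o$. The measures $\Q_a$ form a Markov family. For a stopping time $\sigma\le N$,
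\begin{equation}\label{e:dens}
\frac{d\Q_a}{d\P_a}\Big|_{\sF_\sigma}=M_{t_a,\sigma}R_\sigma,\qquad\text{where }R_k:=\frac{h(X_k)}{h(a)} .
\end{equation}
Note that the reversed construction, with $o$ and $z$ exchanged, yields the same path measure $\Q$.

For $t_a<N$, the {\it entropy production} is $e(a):=\Q_a[\log R_{t_a+1}]$. Let $\Upsilon(x)=x\log x-x+1\ge0$. Write $R$ and $\kappa$ for the values at the first step. Since $\P_a[\kappa R]=1$,
\begin{equation}\label{e:e}
e(a)=\P_a[\kappa\Upsilon(R)+1-\kappa]\ge\kappa_0\,\P_a[\Upsilon(R)]\ge0 .
\end{equation}
Optional stopping gives $\Q_a[\log R_\sigma]=\Q_a[\sum_{t_a\le k<\sigma}e(X_k)]$. In particular, $\Q[\sum_{k<N}e(X_k)]=\psi$. Also $\Q_a[1/R_\sigma]\le1$ by \eqref{e:dens}. The function $f(x)=\log x+x^{-1}-1$ is nonnegative and increases on $[1,\infty)$. So for $x>1$,
\begin{equation}\label{e:rise}
f(x)\,\Q_a(R_\sigma\ge x)\le\Q_a[f(R_\sigma)]\le\Q_a\Big[\sum_{t_a\le k<\sigma}e(X_k)\Big].
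\end{equation}

Define the {\it horizon} of a point $a$ by
$$
\ell(a):=\min\{l\ge1:S^1_*(a,t_a+l)<3/4\},\qquad\min\emptyset=\infty .
$$
By \eqref{e:theta}, $\ell(a)\ge c/\theta$. We may thus assume that $\ell(a)\ge\beta^{-2}$ for all $a$.

\begin{lemma}\label{l:hor}
There exist $\gamma,c_1\in(0,1)$ and $C_1\ge1$, depending only on $C_0$, with the following properties. Let $s=t_\xi$ and $\ell=\ell(\xi)$, and suppose that $s+4\ell/3\le N$.
\begin{description}
\item{\rm(a)} $\P_\xi(\rho(\xi,X_k)\le\ell)\ge4\gamma$ for $s\le k\le s+\ell$.
\item{\rm(b)} If $s\le t_a\le t_a+j\le s+7\ell/6$, then $\P_a\big(\max_{i\le j}\rho(a,X_{t_a+i})>\ell\big)\le C_1j/\ell$.
\item{\rm(c)} If $s+\ell\le t_a\le s+7\ell/6-1$, $\rho(\xi,a)\le C_0^3\ell$ and $h(a)\le e^\gamma h(\xi)$, then $e(a)\ge c_1/\ell$.
\end{description}
\end{lemma}

\pf Every time $k\le s+7\ell/6$ satisfies $N-k\ge(N-s)/8\ge\ell/6$. So (a) follows from Lemma \ref{l:g}(a) and (b).

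(b) By Lemma \ref{l:g}(a) and (d), $\P_a(\rho(a,X_{t_a+j})>\ell/C_0)\le Cj/\ell$ for all $a$ and $j$ as in the statement. We may assume that this bound is at most $1/2$. After leaving $B(x_a,\ell)$, the path is then, with conditional probability at least $1/2$, within $\ell/C_0$ of its exit point at time $t_a+j$. By \eqref{e:tri}, this forces $\rho(a,X_{t_a+j})>\ell/C_0$. This proves (b).

(c) Let $k=t_a+1$. By the definition of $\ell$ and Lemma \ref{l:bpp},
$$
\int_kg(\xi,b)(1-\phi^2(\xi,b))db\ge c .
$$
By Lemma \ref{l:g}(a), such a bound also holds for the integral over $\{\rho(\xi,b)\le C\ell\}$. On that set the density of $X_k$ under $\P_\xi$ is at least $c\,g(\xi,b)$. Hence $\P_\xi[\phi^2(\xi,X_k)]\le1-2\gamma$, after decreasing $\gamma$ if necessary.

Put $R=h(X_k)/h(a)$. Then
$$
1-\gamma\le\frac{h(\xi)}{h(a)}=\P_\xi[\phi^2(\xi,X_k)R]\le1-2\gamma+\P_\xi[(R-1)^+].
$$
By Jensen's inequality, $\P_\xi[\Upsilon(R)]\ge\Upsilon(1+\gamma)$. Lemma \ref{l:g}(b) and (c) give
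$$
\P_a(X_k\in db)\ge\frac c\ell\,\P_\xi(X_k\in db).
$$
Now (c) follows from \eqref{e:e}. \qed

We choose $\gamma,c_1,C_1$ so that they serve for both directions of time. For an edge $(a,b)$, define
$$
w(a,b):=e(a)+\1\big\{h(b)>e^{\gamma/4}h(a)\big\}+\1\Big\{\P_a\big(\rho(a,X_{t_a+1})\ge\rho(a,b)\big)\le\frac{C_1}{c_1}\,e(a)\Big\}.
$$
The third term charges steps that are rare compared with the entropy production. Let $\wh w$ be the reversed weight, and put
$$
A_{s,t}:=\sum_{s<k\le t}(w+\wh w)(X_{k-1},X_k),\qquad T_s:=\max\{t\le N:A_{s,t}<\beta\}.
$$
Then $\{T_s\ge k\}\in\sF_k$. Both indicators in $w$ vanish on the edges of the path between times $s$ and $T_s$. For a chain started at $a$ we write $T=T_{t_a}$.

Under $\Q_a$, the first indicator has mean at most $Ce(a)$ by \eqref{e:rise}. The second has $\P_a$-mean at most $(C_1/c_1)e(a)$ by its definition. When the first vanishes, the one-step density \eqref{e:dens} is at most $e^{\gamma/4}$. So $\Q_a[w(a,X_{t_a+1})]\le Ce(a)$. Together with the reversed estimate, this gives
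\begin{equation}\label{e:A}
\Q[A_{t_o,N}]\le C\psi .
\end{equation}

\begin{lemma}\label{l:flat}
For every point $a$ with $t_o\le t_a<N$ and every integer $j\ge1$,
\begin{equation}\label{e:flat0}
\Q_a\Big(\max_{k\le T}R_k\ge e^{j\gamma/2}\Big)\le(C\beta)^j .
\end{equation}
Let $\sigma\le N$ be a stopping time. Let $H$ be $\sF_\sigma$-measurable, with $0\le H\le\1_{\{\sigma\le T\}}$. Then
\begin{equation}\label{e:flat}
\Q_a[H]\le e^\gamma\,\P_a[H]+C\beta^2\qquad\text{and}\qquad\Q_a[H]^2\le C\,\P_a[M_{t_a,\sigma}H].
\end{equation}
\end{lemma}

\pf Apply \eqref{e:rise} to the first time $k$ at which $R_k\ge e^{\gamma/4}$, or $\sum_{i\le k}e(X_i)\ge\beta$, or $k=N$. It shows that $R$ reaches $e^{\gamma/4}$ by time $T$ with probability at most $C\beta$. When it first does so, it is less than $e^{\gamma/2}$, because one step multiplies $R$ by at most $e^{\gamma/4}$. The strong Markov property now gives \eqref{e:flat0}.

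The first inequality in \eqref{e:flat} follows from \eqref{e:dens} and the case $j=2$. By \eqref{e:flat0}, $\Q_a[R_\sigma H]\le C$. Since $\Q_a[H/R_\sigma]=\P_a[M_{t_a,\sigma}H]$, the second follows from the Cauchy-Schwarz inequality. \qed

The next lemma says that a path which is still near its starting point at the horizon is cut soon afterwards. It is essential that the exponent of $\beta$ exceeds $1$.

\begin{lemma}\label{l:pass}
Let $s=t_\xi$ and $\ell=\ell(\xi)$, and suppose that $s+4\ell/3\le t\le N$. If $s+\ell-\beta^2\ell\le k\le s+\ell$, then
$$
\Q_\xi\big(T\ge t,\ \rho(\xi,X_k)\le\ell\big)\le C\beta^2 .
$$
\end{lemma}

\pf Put $k_0=s+\ell$ and $j=\lceil\beta\ell/c_1\rceil$, so that $j\le2\beta\ell/c_1\le\ell/12$. Let $i_1$ be the first time $i>k_0$ with $\rho(X_{k_0},X_i)>\ell$. Let ${\cal D}$ be the event that one of the following holds:
\begin{description}
\item{(i)} $\rho(X_k,X_{k_0})>\ell$;
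\item{(ii)} $\rho(X_{i_1},X_i)>\ell$ for some $i$ with $i_1<i\le k_0+j$.
\end{description}
By Lemma \ref{l:hor}(b) and the strong Markov property, $\P_\xi({\cal D})\le C\beta^2$. In view of Lemma \ref{l:flat}, it suffices to show that ${\cal D}$ contains every path with $T\ge t$, $\rho(\xi,X_k)\le\ell$ and $\max_{i\le T}R_i<e^\gamma$.

Take such a path and suppose that (i) fails. Then $\rho(\xi,X_{k_0})\le C_0\ell$. By Lemma \ref{l:hor}(c),
\begin{equation}\label{e:elow}
e(X_i)\ge c_1/\ell\qquad\text{whenever }k_0\le i<k_0+j\text{ and }\rho(X_{k_0},X_i)\le C_0^2\ell .
\end{equation}
Since $A_{s,t}<\beta\le jc_1/\ell$, there is a time $i_2\in(k_0,k_0+j)$ with $\rho(X_{k_0},X_{i_2})>C_0^2\ell$. In particular $i_1\le i_2$, and \eqref{e:elow} applies to $i=i_1-1$.

If the step from $X_{i_1-1}$ to $X_{i_1}$ were longer than $\ell$, then Lemma \ref{l:hor}(b), applied to one step, would make the third term of $w$ equal to $1$. This is impossible because $A_{s,t}<\beta$. Hence $\rho(X_{k_0},X_{i_1})\le C_0\ell$. By \eqref{e:tri}, $\rho(X_{i_1},X_{i_2})>\ell$, so (ii) holds. \qed

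For $s\le t$, put
$$
r(s,t):=s+\lfloor3(t-s)/4\rfloor,\qquad\text{and let }\lambda_0:=\beta^{3/2}.
$$
Given $\xi$ with $s=t_\xi<N$ and $0<\lambda\le\lambda_0$, let $B_\lambda$ be the set of points $b$ with $\rho(b,z)\le\lambda^{-3}(N-s)$. Define
$$
U_z(t):=\Q_\xi(T\ge t),\qquad U_*(t):=\Q_\xi\big(T\ge t,\ X_k\notin B_\lambda\text{ for }s\le k\le t\big).
$$
By Lemma \ref{l:g}(a),
\begin{equation}\label{e:B}
\int_k\1_{\{b\notin B_\lambda\}}\,g(b,z)db\le C\lambda^3,\qquad s\le k<N .
\end{equation}

\begin{prop}\label{p:surv}
Let $\diamond\in\{z,*\}$, $s\le t\le N$ and $r=r(s,t)$. Suppose that $U_\diamond(t)\ge\lambda$.
\begin{description}
\item{\rm(a)} $S^2_\diamond(\xi,r)\ge c\lambda^2$.
\item{\rm(b)} If $\lambda=\lambda_0$, then $S^1_\diamond(\xi,r)\ge c_\beta$.
\end{description}
\end{prop}

\pf We may assume that $r>s$. Let $B=B_\lambda$ if $\diamond=*$, and $B=\emptyset$ if $\diamond=z$.

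(a) The second inequality in \eqref{e:flat} gives $\P_\xi[M_{s,r};X_r\notin B]\ge c\lambda^2$. This is the claim for $\diamond=z$. For $\diamond=*$, the left side is at most $CS^2_*(\xi,r)+C\lambda^3$ by Lemma \ref{l:g}(d) and \eqref{e:B}, and the claim follows.

(b) For points $a$ with $s\le t_a\le r$, put
$$
U(a):=\Q_a\big(T\ge t,\ X_k\notin B\text{ for }t_a\le k\le t\big).
$$
Let $v_j$ be the infimum of $S^1_\diamond(a,r)$ over those $a$ with $U(a)\ge e^{j\gamma}\lambda_0$, and $v_j=1$ if there are none. Since $U\le1$, we have $v_j=1$ for $j>\gamma^{-1}\log(1/\lambda_0)$. So it suffices to prove that
\begin{equation}\label{e:rec}
v_j\ge c\beta^2\lambda_0\,v_{j+1}\qquad\text{for }j\ge0 .
\end{equation}

Let $U(a)\ge e^{j\gamma}\lambda_0$ and $\ell=\ell(a)$. Note that $r-t_a\le3(t-r)$. If $t_a+\ell>r$, then $S^1_*(a,r)\ge3/4$, and $S^1_z(a,r)\ge c$ by Lemma \ref{l:conv}(a). So we assume that $t_a+\ell\le r$. Then $t_a+4\ell/3\le t$.

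Let $I$ be the set of integers in $[t_a+\ell-\beta^2\ell,\,t_a+\ell]$, and let
$$
H:=\{b:t_b\in I,\ U(b)\ge e^\gamma U(a)\}.
$$
For $k\in I$, we use Lemma \ref{l:pass}, the Markov property and \eqref{e:flat}, and then Lemma \ref{l:hor}(a). This gives
\begin{align*}
U(a)&\le C\beta^2+e^\gamma\,\P_a\big[U(X_k);\rho(a,X_k)>\ell\big]\\
&\le C\beta^2+e^{-2\gamma}U(a)+e^\gamma\,\P_a(X_k\in H).
\end{align*}
Since $U(a)\ge\beta^{3/2}$, we get $\P_a(X_k\in H)\ge c\lambda_0$. It follows that
\begin{equation}\label{e:H}
\P^1_{a,\diamond}(X_k\in H)\ge c\lambda_0\qquad\text{for }k\in I .
\end{equation}
For $\diamond=z$ this holds because $G^1$ and $G^2$ are comparable. For $\diamond=*$ we also use Lemma \ref{l:g}(d), \eqref{e:B} and the fact that $H\cap B=\emptyset$.

Let $\pi$ be the $\P^1_{a,\diamond}$-probability that the path enters $H$ with no fatal edge up to and including its first entrance. Let $k\in I$. Since $k-1<t_a+\ell$, Lemma \ref{l:g}(a) and (b) show the following: with probability at least $c$, there is no fatal edge up to time $k-1$ and $\rho(a,X_{k-1})\le C\ell$. From such a position, Lemma \ref{l:g}(b), (c) and \eqref{e:H} show that the next step lands in $H$ and is not fatal with probability at least $c\lambda_0/\ell$. Summing over the time of first entrance, we obtain
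$$
\pi\ge|I|\,(c-\pi)\,c\lambda_0/\ell .
$$
As $|I|\ge\beta^2\ell$, this gives $\pi\ge c\beta^2\lambda_0$. Finally, $S^1_\diamond(a,r)\ge\pi\,v_{j+1}$ by the strong Markov property. This proves \eqref{e:rec}. \qed

For $s<N$ we define a functional of the path after time $s$ by
$$
Y_s:=\max_{s\le t\le T_s}\left\{\log\frac1{S^1_z(X_s,r(s,t))}\ \vee\ \Big(\log\frac1{S^1_*(X_s,r(s,t))}\wedge\log\frac{\rho(X_t,z)}{N-s}\Big)\right\}.
$$
We put $Y_N=0$. Let $\wh Y_t$ be the reversed functional, which depends on the path up to time $t$.

\begin{lemma}\label{l:piece}
If $s\le t$ and $A_{s,t}<\beta$, then $\psi^1(X_s,X_t)\le C(1+Y_s+\wh Y_t)$.
\end{lemma}

\pf Since $\kappa\ge\kappa_0$, we may assume that $n:=t-s\ge100$. Put $\xi=X_s$, $\eta=X_t$, $k=s+\lfloor n/2\rfloor$ and $R=\exp(Y_s\vee\wh Y_t)$. Let $\wh r(t,u)=t-\lfloor3(t-u)/4\rfloor$. By Lemma \ref{l:conv}(a) and (c) and their reversed versions,
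$$
S^1_\eta(\xi,r(s,t))\ge cR^{-C},\qquad\wh S^1_\xi(\eta,\wh r(t,s))\ge cR^{-C}.
$$
Both $r(s,t)-\wh r(t,k)$ and $r(s,k)-\wh r(t,s)$ are at least $n/20$. By Lemma \ref{l:glue} and its reversed version, it therefore suffices to show that one of the two numbers
$$
S^1_*(\xi,r(s,k)),\qquad\wh S^1_*(\eta,\wh r(t,k))
$$
is at least $cR^{-C}$.

Suppose that both are less than $1/R$. By monotonicity, so are $S^1_*(\xi,r(s,t))$ and $\wh S^1_*(\eta,\wh r(t,s))$. The definitions of $Y_s$ and $\wh Y_t$ then give
$$
\rho(X_k,z)\vee\rho(\eta,z)\le R(N-s),\qquad\rho(X_k,o)\vee\rho(\xi,o)\le R(t-t_o).
$$
If $N-s\ge t-t_o$, then $\rho(\xi,z)\le C_0^2R(N-s)$ by \eqref{e:tri}. Lemma \ref{l:conv}(b) now gives $S^1_*(\xi,r(s,k))\ge cR^{-C}$. The other case is symmetric. \qed

\begin{lemma}\label{l:Y}
Let $K\ge1$, and suppose that $\psi^1(a,b)\le K\psi^2(a,b)$ whenever $t_b-t_a<N-t_o$. Then for every $\xi$ with $t_o\le s=t_\xi<N$,
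$$
\Q_\xi[Y_s]\le C_\beta+CK\lambda_0\log(1/\lambda_0).
$$
\end{lemma}

\pf Fix $\lambda\le\lambda_0$, and let $t_\diamond$ be the first $t$ with $U_\diamond(t)<\lambda$, or $\infty$ if there is none. Consider three events:
\begin{description}
\item{(i)} $T\ge t_z'$, where $t'_z$ is the time $t_\diamond$ for $\diamond=z$;
\item{(ii)} $T\ge t_*$, and the path avoids $B_\lambda$ up to time $t_*$;
\item{(iii)} by time $T$, the path visits $B_\lambda$ and later a point $b$ with $\rho(b,z)>\lambda^{-5}(N-s)$.
\end{description}
The first two have $\Q_\xi$-probability less than $\lambda$.

For (iii), let $a\in B_\lambda$ with $t_a\ge s$, and let $b$ be a later point with $\rho(b,z)>\lambda^{-5}(N-s)$. Centering the volumes at $x_z$, we see that $g(b,z)\le C\lambda^2g(a,z)$. At a stopping time $\sigma<N$, the density of $\P_a$ with respect to $\P^2_{a,*}$ is comparable to $g(X_\sigma,z)/g(a,z)$. Hence (iii) has $\P_\xi$-probability at most $C\lambda^2$. By \eqref{e:flat}, it has $\Q_\xi$-probability at most $C\lambda$.

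Outside these three events, every $t\le T$ satisfies $U_z(t)\ge\lambda$, and also either $U_*(t)\ge\lambda$ or $\rho(X_t,z)\le\lambda^{-5}(N-s)$. Taking $\lambda=\lambda_0$ and using Proposition \ref{p:surv}(b), we get
$$
\Q_\xi(Y_s>C_\beta)\le C\lambda_0 .
$$
For $r<N$, the hypothesis and Jensen's inequality give
$$
S^1_\diamond(\xi,r)=\P^1_{\xi,\diamond}[\phi^1(\xi,X_r)]\ge c\,\P^2_{\xi,\diamond}[\phi^2(\xi,X_r)^K]\ge c\,S^2_\diamond(\xi,r)^K .
$$
So Proposition \ref{p:surv}(a) shows that
$$
\Q_\xi\big(Y_s>CK\log(1/\lambda)\big)\le C\lambda\qquad\text{for all }\lambda\le\lambda_0 .
$$
Integrating these two tail bounds proves the lemma. \qed

\noindent{\bf Proof of Theorem \ref{t:disc}.} We prove that $\psi^1(o,z)\le K\psi$ by induction on $N-t_o$. For one step, $\psi^1=\psi^2$. By Lemma \ref{l:bpp}, there are $c_2,C_2>0$ such that $\psi^1(o,z)\le C_2\psi$ whenever $\psi\le c_2$. So we may assume that $\psi>c_2$ and that the hypothesis of Lemma \ref{l:Y} holds.

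Let $\xi$ be a point and let $\sigma$ be a stopping time with $t_\xi<\sigma\le N$. With $Z_k$ as in Lemma \ref{l:max}, Jensen's inequality and \eqref{e:dens} give
$$
\Q_\xi\big[\tfrac12\log Z_\sigma-\log R_\sigma\big]\le\log\Q_\xi\big[Z_\sigma^{1/2}/R_\sigma\big]\le\log\P_\xi\big[\max_kZ_k^{1/2}\big]\le C .
$$
In terms of $\Delta(a):=\psi^1(a,z)-2\psi^2(a,z)$, this reads
\begin{equation}\label{e:step}
\Delta(\xi)\le C+\Q_\xi\big[2\psi^1(\xi,X_{\sigma-1})+\Delta(X_\sigma)\big].
\end{equation}

Let $\zeta$ be uniform on $[0,1]$ and independent of the path. We include the average over $\zeta$ in $\Q$. Mark the time $N$. Also mark each time $k<N$ for which $(A_{t_o,k-1},A_{t_o,k}]$ meets $\beta(\zeta+{\mathbb Z})$. Let $\sigma_1<\dots<\sigma_\nu=N$ be the marked times, and put $\sigma_0=t_o$. For fixed $\zeta$ they are stopping times, and $A_{\sigma_{l-1},\sigma_l-1}<\beta$ for each $l$. Since $\Delta(z)=0$, iterating \eqref{e:step} and applying Lemma \ref{l:piece} gives
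\begin{equation}\label{e:sum}
\psi^1(o,z)\le2\psi+C\,\Q\Big[\sum_{l=1}^\nu\big(1+Y_{\sigma_{l-1}}+\wh Y_{\sigma_l-1}\big)\Big].
\end{equation}

Given the path, a time $k<N$ is marked with probability $1\wedge(A_{k-1,k}/\beta)$. By \eqref{e:A} and $\psi>c_2$,
$$
\Q[\nu]\le1+C\psi/\beta\le C\psi/\beta .
$$
Moreover, the marking probability depends only on the edge $(X_{k-1},X_k)$. We may therefore apply Lemma \ref{l:Y} to $Y_k$, by the Markov property at time $k$. We may equally apply its reversed version to $\wh Y_{k-1}$, by the Markov property at time $k-1$. Then \eqref{e:sum} yields
$$
\psi^1(o,z)\le2\psi+\frac{C\psi}{\beta}\big(C_\beta+CK\lambda_0\log(1/\lambda_0)\big)\le\big(C_\beta+CK\beta^{1/2}\log(1/\beta)\big)\psi .
$$
No constant here depends on $K$. We fix $\beta$ so small that the coefficient of $K$ is at most $1/2$. We then fix $\theta$, and take $K=1\vee C_2\vee2C_\beta$. This completes the induction. \qed

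\noindent{\bf Proof of Theorem \ref{t:main}.} Fix $s<u<t$ and $x,y\in E$. Let $\E^i$ be the expectation for the $i$-th process on $[s,u]$, started at $x$ and weighted by $p^i(u,X_u;t,y)/p^i(s,x;t,y)$. By \eqref{e:pM} and symmetry, it suffices to prove that
\begin{equation}\label{e:goal}
\E^1[M_{s,u}]\ge\E^2[M_{s,u}]^K .
\end{equation}
This inequality is preserved by almost sure limits of the functionals. In the first two steps, $\Omega$ is the whole space.

{\it Step 1.} Suppose that $W$ and $F$ are bounded and continuous, and that $F(r,v,v')=0$ for $d(v,v')\le\delta$. Let $\tau=(t-s)/n_0$ and $s_k=s+k\tau$. Replace $\Phi$ by $\Phi/\tau$, which does not affect \eqref{e:vd}. Then $G^i(a,b):=p^i(s_{t_a},x_a;s_{t_b},x_b)$ satisfies the assumptions of Section \ref{s:2}. For an edge $(a,b)$ with $t_b=k$, put
$$
\kappa(a,b):=\exp\big(-\tau W(s_k,x_b)-F(s_k,x_a,x_b)\big)\quad\text{if }s_k\le u,
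$$
and $\kappa(a,b):=1$ otherwise.

For small $\tau$ we have $\kappa\ge\kappa_0$. In terms of the original $\Phi$, the integrals in \eqref{e:theta} are at most $C\tau(\|W\|_\infty+1/\Phi(\delta))$. So Theorem \ref{t:disc} gives \eqref{e:goal} with $\prod\kappa$ in place of $M_{s,u}$. The paths are c\`adl\`ag, and by \eqref{e:hke} they almost surely do not jump at time $u$. Hence $\prod\kappa\to M_{s,u}$ almost surely as $n_0\to\infty$.

{\it Step 2.} Suppose that $W$ and $F$ are bounded and Borel, and that $F$ vanishes for $d(v,v')\le2\delta$. Let $J<\infty$ be the number of jumps in $(s,u]$ of $d$-length greater than $\delta$. Consider the finite measures
$$
\sum_{i=1}^2\E^i\int_s^u\1_{\{(r,X_r)\in\,\cdot\,\}}dr,\qquad\sum_{i=1}^2\E^i\Big[\frac1{1+J}\sum_{s<r\le u}\1_{\{d(X_{r-},X_r)>\delta,\ (r,X_{r-},X_r)\in\,\cdot\,\}}\Big].
$$
Almost everywhere for these measures, $W$ and $F$ are limits of functions as in Step 1 with the same bounds. The corresponding functionals converge almost surely. General $W$ and $F$ follow by monotone convergence.

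{\it Step 3.} For general $\Omega$, add to $W$ the function $n\1_{\{{\rm dist}(\cdot,\Omega^c)<1/k\}}$. Let $n\to\infty$ and then $k\to\infty$. By right continuity of the path and compactness of $\Gamma_{s,u}$, the additional factor converges to $\1_{\{\Gamma_{s,u}\subset\Omega\}}$. \qed

\section{Applications}\label{s:4}

Below, $Z$ is the isotropic $\alpha$-stable process in $\bR^d$, $\alpha\in(0,2)$. It is stable-like with $\Phi(r)=r^\alpha$ and $T_0=\infty$. Whenever we compare with $Z$, we take $C_0$ large enough in terms of $d$ and $\alpha$.

\subsection{Boundary behavior in space-time domains}

\begin{thm}\label{t:sol}
In the setting of Theorem \ref{t:main}, let $f:E\to[0,1]$ be Borel, and put
$$
u^i(s,x):=\int_Ep^i_M(s,x;t,y)f(y)\,m(dy),\qquad s<t .
$$
Then $C_0^{-2}(u^2)^K\le u^1\le(C_0^2u^2)^{1/K}$.
\end{thm}

\pf By Theorem \ref{t:main} and \eqref{e:hke}, $p^1_Mf\ge C_0^{-2}p^2\,(fp^2_M/p^2)^K$. Integrate and apply Jensen's inequality. Then exchange the two processes. \qed

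Thus, at any boundary point of any space-time open set, $u^1$ tends to zero if and only if $u^2$ does. A polynomial upper bound on the decay, that is, a H\"older estimate, holds for all stable-like processes or for none. The same is true of a polynomial lower bound along any approach region.

\subsection{Decay rates for non-symmetric processes}

\begin{thm}
Let $X$ be stable-like on $\bR^d$, with $\Phi(r)=r^\alpha$ and $T_0=\infty$. Let $D\subset\bR^d$ be open and nonempty, and let $W=W(x)\ge0$ be locally bounded in $D$. Take $\Omega=[0,\infty)\times D$ and $F=0$. Let $\lambda$ be the bottom of the spectrum of $H=(-\Delta)^{\alpha/2}+W$ in $D$ with zero exterior condition. Then every limit point of
$$
-t^{-1}\log\|p_M(0,\cdot\,;t,\cdot)\|_{L^\infty(D\times D)},\qquad t\to\infty,
$$
lies in $[\lambda/K,K\lambda]$.
\end{thm}

\pf Write $\Lambda_X(t)$ for this norm. The free kernels are comparable, and they are bounded for $t\ge1$. So Theorem \ref{t:main} gives $\Lambda_X\le C\Lambda_Z^{1/K}$ and $\Lambda_Z\le C\Lambda_X^{1/K}$ for $t\ge1$. It remains to show that $-t^{-1}\log\Lambda_Z(t)\to\lambda$.

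We have $\Lambda_Z(t)=\|e^{-tH}\|_{1\to\infty}\le Ce^{-\lambda(t-1)}$. Conversely, given $\varepsilon>0$, choose $f\in C_c^\infty(D)$ with $\|f\|_2=1$ and energy at most $\lambda+\varepsilon$. By the spectral theorem and Jensen's inequality,
$$
\Lambda_Z(t)\|f\|_1^2\ge\langle f,e^{-tH}f\rangle\ge e^{-(\lambda+\varepsilon)t}.
$$
This proves the claim. \qed

\subsection{Bi-Lipschitz invariance for the fractional Laplacian}

Theorem \ref{t:main} also gives information about $Z$ itself. For space-time points $\xi=(s,x)$ and $\eta=(t,y)$, put $D(\xi,\eta)=|t-s|+|x-y|^\alpha$. For $s<t$, let $\phi_\Omega(\xi,\eta)$ be the ratio of the Dirichlet heat kernel of $Z$ in $\Omega$ to its free heat kernel.

\begin{thm}
Let $\Theta(t,x)=(\tau(t),f_t(x))$ be a bijection of $[0,\infty)\times\bR^d$. Suppose that $\tau$ is increasing and $L$-bi-Lipschitz, and that
$$
L^{-1}D(\xi,\eta)\le D(\Theta\xi,\Theta\eta)\le LD(\xi,\eta)\qquad\text{for all }\xi,\eta .
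$$
Then there exists $K=K(d,\alpha,L)$ such that for every open set $\Omega$,
$$
\phi_\Omega(\xi,\eta)^K\le\phi_{\Theta\Omega}(\Theta\xi,\Theta\eta)\le\phi_\Omega(\xi,\eta)^{1/K}.
$$
\end{thm}

\pf Each $f_t$ is bi-Lipschitz, so its Jacobian has a version $J_t$ bounded between two positive constants. The process $X_t=f_t^{-1}(Z_{\tau(t)})$ has transition density $p^Z(\Theta\xi;\Theta\eta)J_t(y)$. Here $g(t-s,x,y)$ is a constant multiple of $(t-s)D(\xi,\eta)^{-1-d/\alpha}$, so $X$ is stable-like. Its ratio of killed to free kernel in $\Omega$ is $\phi_{\Theta\Omega}(\Theta\xi,\Theta\eta)$. Now compare $X$ with $Z$. \qed

This covers bi-Lipschitz images of an arbitrary open subset of $\bR^d$, and bounded changes of speed. For $\alpha\ge1$ it also covers translation of the domain along any $(1/\alpha)$-H\"older curve.

\subsection{Limits of the comparison}

\begin{remark}\label{r:power}\rm
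Both $Z_t$ and $Z_{2t}$ are stable-like. In a ball with first eigenvalue $\lambda$, their Dirichlet heat kernels decay like $e^{-\lambda t}$ and $e^{-2\lambda t}$. So a power is needed in Theorem \ref{t:main}. By scaling, small balls show the same thing on a bounded time interval.
\end{remark}

\begin{remark}\label{r:gauss}\rm
Theorem \ref{t:main} fails if \eqref{e:hke} is replaced by two-sided Gaussian bounds of Aronson type. Let $B$ be a standard Brownian motion in $\bR$ started at $0$. Let $W=\infty$ on the open set
$$
\big\{(r,v):0<r<e^{-e},\ v^2>3r\log\log(1/r)\big\},
$$
and let $W=0$ elsewhere. By the law of the iterated logarithm, $\sqrt2B$ enters this set immediately, so its killed kernel from $(0,0)$ vanishes. On the other hand, $B$ avoids the set during an initial time interval, and hence avoids it altogether with positive probability.

The two free kernels in this example are not comparable. We do not know whether Theorem \ref{t:main} holds for every pair of Markov processes with comparable transition densities.
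\end{remark}

\end{document}
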